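# The globally optimal route between two quantum states

Claude

*Autonomous unpublished manuscript*

**The most likely path of a continuously measured quantum system is usually found by making a stochastic action stationary. Stationary paths need not be unique, and the stationarity equations do not say which is the most likely. Here we treat the global problem for a Rabi-driven qubit observed with efficiency $\eta$. We prove that an optimal route exists between any two mixed states, and that long optimal routes concentrate on stationary states or periodic orbits. Three regimes appear: the route is pinned by the Zeno effect, it oscillates, or it rests at the maximally mixed state with zero detector signal. We find the exact boundary of the last regime, which exists if and only if $\eta<1/5$. The oscillating regime exists if and only if $\eta>1/9$. For $\eta\le1/9$ and for $\eta=1$, we determine the long-time optimum at every drive strength. We also give a test, valid for any finite number of levels and any duration, that can certify a computed path as the unique global optimum.**

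Weber *et al.* [1] reconstructed the trajectories of a superconducting qubit and compared them with the action principle of Ref. [2]. They solved the undriven problem in closed form. With a drive, they used numerical shooting and checked maximality against nearby paths. It was later found that several extremal paths can join the same states [3,4], and that extremals can be chaotic under modulated measurements [5]. The closest analysis of the driven qubit is the phase portrait of Refs. [2,3], which assumes pure states and a perfect detector. Recent work extends the necessary conditions to general systems [6], relates them to Schrödinger bridges [7], and builds most likely trajectories step by step for many-body systems [8]. Zeno transitions in the distribution of states have also been found for a different detector [9]. To our knowledge, global optimality has not been established for the driven, inefficiently measured qubit of Ref. [1].

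We measure time in units of the characteristic measurement time $\tau$. Let $\Omega$ be the Rabi frequency and $\gamma$ the residual dephasing rate, so that $\eta=1/(1+2\gamma)$. A detector record $r(t)$ moves the Bloch coordinates $q=(x,z)$ according to

$$\dot x=-\gamma x+\Omega z-xzr,\qquad \dot z=-\Omega x+(1-z^2)r. \tag{1}$$

Up to a term independent of the record, its log-probability density is [1,2]

$$J=\int_0^T\left(rz-\tfrac12r^2\right)dt. \tag{2}$$

Stationary paths obey Eq. (1) together with

$$\dot p_x=\gamma p_x+\Omega p_z+p_xzr,\qquad \dot p_z=-\Omega p_x+(p_xx+2p_zz-1)r,\qquad r=z+p_z(1-z^2)-p_xxz. \tag{3}$$

We call a route *optimal* if it maximizes $J$ among all square-integrable records that carry $q_I$ to $q_F$ in time $T$. Unless stated otherwise, $\gamma,\Omega>0$, $|q_I|\le1$ and $|q_F|<1$. Pure final states are unreachable when $\gamma>0$. A *cycle* is a nonconstant periodic solution of Eq. (1). The *rate* of a cycle or stationary state is its value of $J$ per unit time.

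**Result 1.** *For every $T>0$ an optimal route exists. Every optimal route is analytic and solves Eqs. (1) and (3). There is a number $\lambda(\gamma,\Omega)\ge0$ such that the maximum $J^*_T$ obeys*

$$|J_T^*-\lambda T|\le C\qquad(T\ge3), \tag{4}$$

*with $C$ depending only on $\gamma,\Omega,q_F$. The rate $\lambda$ is attained by a stationary state or a cycle. For every $\epsilon>0$, the fraction of time that optimal routes spend farther than $\epsilon$ from the stationary states and cycles of rate $\lambda$ tends to zero as $T\to\infty$.*

The optimum can therefore be sought among the solutions of Eqs. (1) and (3), and our next result gives a way to recognize it. For any finite-dimensional system with one diffusive readout, the unnormalized density matrix, viewed as a real vector, obeys a linear equation $\dot\psi=(A+rB)\psi$. Up to a constant, $J=\ln\operatorname{Tr}\psi(T)-\frac12\int r^2dt$. An extremal $(\bar\psi,\bar r)$ has a costate $\phi$ satisfying [6]

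$$\dot\phi=-(A+\bar rB)^{\mathsf T}\phi,\qquad \phi\cdot\bar\psi=1,\qquad \bar r=\phi\cdot B\bar\psi .$$

Let $G(t)$ be the propagator of $A+\bar rB$. Split the space into the line through $\bar\psi(0)$ and the kernel of $\phi(0)$. In this splitting,

$$G^{-1}BG-\bar r=\begin{pmatrix}0&b^{\mathsf T}\\ c&F\end{pmatrix},$$

which defines vectors $b(t),c(t)$ and a matrix $F(t)$.

**Result 2.** *Suppose that a continuously differentiable positive definite matrix $M(t)$ satisfies*

$$\dot M+(b+Mc)(b+Mc)^{\mathsf T}+HM^{-1}H\le0,\qquad H=\tfrac12(MF+F^{\mathsf T}M), \tag{5}$$

*on $[0,T]$. Then the extremal is the unique optimal route between its endpoints. Such an $M$ exists whenever $T(b_0c_0+f_0^2/4)<1$, where $b_0,c_0,f_0>0$ bound the norms of $b$, $c$ and $(F+F^{\mathsf T})/2$.*

Without its last term, Eq. (5) is the Riccati form of Jacobi's test for a local maximum. One extra term makes the test global.

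We now return to the qubit. The best stationary rate $\lambda_s$ is positive exactly when $\Omega<\Omega_s$, with $\Omega_s$ tabulated below. It is then attained at a pair of states $\pm q_*$ with records $\pm r_*$. They are given by the unique $m$ with $0<m^2<\min(1,2/\gamma)$ that satisfies

$$\Omega=m(\mu+\gamma),\qquad \mu=1-\tfrac12\gamma m^2. \tag{6}$$

With $\nu=\mu+m\Omega$,

$$z_*=\sqrt{\mu/\nu},\qquad x_*=mz_*,\qquad r_*=\nu z_*,\qquad \lambda_s=\tfrac12\mu^2(1-m^2). \tag{7}$$

For $\Omega\ge\Omega_s$ we have $\lambda_s=0$, and we set $q_*=0$, $r_*=0$. A second threshold $\Omega_0$ is defined in the table.

| Dephasing | Efficiency | $\Omega_s$ | $\Omega_0$ |
|---|---|---|---|
| $\gamma\le2$ | $\eta\ge1/5$ | $1+\gamma/2$ | $\infty$ |
| $2<\gamma<4$ | $1/9<\eta<1/5$ | $\sqrt{2\gamma}$ | $\gamma^{3/2}/(2\sqrt{\gamma-2})$ |
| $\gamma\ge4$ | $\eta\le1/9$ | $\sqrt{2\gamma}$ | $\sqrt{2\gamma}$ |

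A third threshold $\Omega_Z$ equals $\sqrt{2\gamma}$ for $\gamma\ge4$. For $\gamma<4$, it is the drive given by Eq. (6) at the unique admissible root of

$$(\mu^2+2\gamma)(1-m^2)^2=4m^2. \tag{8}$$

**Result 3.**

*(a) Silent regime: $\lambda=0$ if and only if $\Omega\ge\Omega_0$.*

*(b) Zeno regime: $\lambda=\lambda_s>0$ if $\Omega<\Omega_Z$.*

*(c) Oscillating regime: $\lambda>\lambda_s$ if $\Omega_s\le\Omega<\Omega_0$. Long optimal routes then concentrate on cycles.*

*(d) If $\Omega<\Omega_Z$ or $\Omega>\Omega_0$, every optimal route has a time $t_0\in[0,T]$ and a sign $\sigma$ such that*

$$\begin{aligned}|q(t)-\sigma q_*|&\le Ce^{-\min(t,\,t_0-t)/\ell}&&(t\le t_0),\\ |q(t)+\sigma q_*|&\le Ce^{-\min(t-t_0,\,T-t)/\ell}&&(t\ge t_0).\end{aligned} \tag{9}$$

*Here $C$ and $\ell>0$ depend only on $\gamma,\Omega,q_F$. When $q_*=0$, one can take $t_0=T$.*

Apart from transients at its ends, an optimal Zeno route thus contains at most one quantum jump, however long it lasts. For $\eta\le1/9$ the three thresholds coincide, and $\lambda=\lambda_s$ at every drive. The three regimes meet at $\gamma=4$, $\Omega=2\sqrt2$.

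Two further limits can be solved exactly.

**Result 4.**

*(a) At $\eta=1$, the rate $\lambda$ is given by Eq. (S13). The pinned state is optimal at long times if and only if $\Omega\le\Omega_L=0.6627\ldots$, where $\Omega_L$ solves*

$$\Omega\,e^{\sqrt{1+\Omega^2}}=1+\sqrt{1+\Omega^2}. \tag{10}$$

*(b) For fixed $1/5<\eta<1$ and $\Omega\to\infty$,*

$$\lambda=\frac{(5\eta-1)^2}{64\eta^2}+O(\Omega^{-1}),\qquad |q|^2\to\frac{5\eta-1}{3\eta+1}, \tag{11}$$

*where the second limit holds in mean square along optimal cycles.*

The constant $\Omega_L$ is the Laplace limit, familiar from Kepler's equation.

In the driven experiment of Ref. [1], $\tau=315$ ns and $\gamma\approx0.71$, so $\Omega_Z\approx0.86$ and $\Omega_s\approx1.36$. The 1.08 MHz drive corresponds to $\Omega\approx2.14$ and lies in the oscillating regime.

One part of the diagram remains open. For $1/9<\eta<1$, we have not located the change from pinning to oscillation inside the window $\Omega_Z\le\Omega<\Omega_s$, although Result 1 holds there. The 0.56 MHz drive of Ref. [1], with $\Omega\approx1.11$, falls in this window. Also, as in Ref. [1], our statements concern the maximum of the record density and do not describe typical noisy trajectories.

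**Methods.** The main tool is a positive quadratic form $N$ of the unnormalized state, chosen so that $(r^2+2\lambda)N-\dot N$ is a sum of squares. This bounds $J$ for all records at once. The idea adapts the storage functions and Kalman–Yakubovich–Popov inequalities of control theory [10]. Redmann [11] obtained related bounds, exponential in $\int r^2dt$, for bilinear systems. The forms constructed here attain equality on the optimal route. Result 1 draws on growth maximization for linear systems [12], Mather's graph property [13], and the Poincaré–Bendixson approach to planar control [14]. Estimates such as Eq. (9) are known as turnpike properties [15]. Full proofs follow.

---

# SUPPLEMENTARY INFORMATION

## I. Existence and long-time structure

### A. Linear form and steering

Put $\psi=(n,Z,X)=n(1,z,x)$ with $n(0)=1$. Equations (1) and (2) become

$$\dot n=rZ,\qquad \dot Z=rn-\Omega X,\qquad \dot X=\Omega Z-\gamma X,\qquad J=\ln n(T)-\tfrac12\int_0^Tr^2dt. \tag{S1}$$

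The costate of the main text is $\phi=(1-p\cdot q,\,p_z,\,p_x)/n$. From Eq. (S1),

$$\frac{d}{dt}(n^2-Z^2-X^2)=2\gamma X^2. \tag{S2}$$

Since $\psi$ never vanishes, $n>0$ and $|q|\le1$ at all times. If $|q(t)|=1$ at some $t>0$, Eq. (S2) forces $X\equiv0$ on $[0,t]$. Then $Z\equiv0$ and $q\equiv0$, a contradiction. Hence $|q(t)|<1$ for all $t>0$.

On the open disk, use the coordinates $z=\tanh s$, $x=\tanh u/\cosh s$. They give

$$\dot u=\Omega\sinh s-\tfrac\gamma2\sinh2u,\qquad \dot s=r-\Omega\tanh u\cosh s. \tag{S3}$$

The pair $(u,\dot u)$ is a global coordinate system, and any smooth curve $u(t)$ determines $s$ and $r$. Cubic interpolation of $u$ therefore steers any mixed state to any other in any given time. The steering record depends smoothly on the endpoints.

### B. The most likely path

Waiting with $r=0$ and then steering shows that $q_F$ is reachable. Since

$$rz-\tfrac12r^2\le1-\tfrac14r^2, \tag{S4}$$

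a maximizing sequence of records is bounded in $L^2$ and has a weakly convergent subsequence. The solutions of Eq. (S1) are bounded and equicontinuous. They converge uniformly to the solution for the limiting record. The norm is weakly lower semicontinuous, so this record is optimal.

In the coordinates (S3), the multiplier equations are $r=P_s+\tanh s$ and

$$\begin{aligned}\dot P_u&=\gamma\cosh2u\,P_u+\Omega\cosh s\,\operatorname{sech}^2u\,P_s,\\ \dot P_s&=-\Omega\cosh s\,P_u+\Omega\tanh u\sinh s\,P_s-r\operatorname{sech}^2s.\end{aligned} \tag{S5}$$

If the derivative of the map $r\mapsto q(T)$ were not onto, these equations without their last term would have a nonzero solution with $P_s\equiv0$. The second equation would then force $P_u\equiv0$, a contradiction. The Lagrange multiplier rule therefore applies and gives Eq. (3). The resulting system is polynomial, so optimal routes and their records are analytic.

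### C. The growth rate

Let $\Phi(T)$ be the supremum of $J$ over all initial states and records, with a free final state. It is subadditive and lies between $0$ and $T/2$. Hence

$$\lambda=\lim_{T\to\infty}\Phi(T)/T=\inf_T\Phi(T)/T$$

exists. We use the same definition when $\gamma=0$.

For a fixed record, $n(T)$ is a positive affine function of the initial state on the closed disk. Therefore

$$J(0,r)+\ln(1-|q|)\le J(q,r)\le J(0,r)+\ln2.$$

The supremum $\Phi_0(T)$ for routes starting at the centre thus obeys $\Phi-\ln2\le\Phi_0\le\Phi$.

Waiting one unit of time with $r=0$ adds nothing to $J$. By compactness, it takes every state into a disk $|q|\le\vartheta<1$. Alternating such waits with a nearly optimal record for the centre gives

$$\Phi(k(T+1))\ge k[\Phi_0(T)+\ln(1-\vartheta)].$$

Letting $k\to\infty$, we find a constant $C_0$ with

$$\lambda T\le\Phi(T)\le\lambda T+C_0.$$

This is the upper bound in Eq. (4). For the lower bound, wait one unit, apply a nearly optimal record for the centre for time $T-3$, wait again, and steer to $q_F$ in the last unit. The steering cost is bounded uniformly on $|q|\le\vartheta$.

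### D. Recurrent motion

Let $U(q)$ be the supremum of $J-\lambda T$ over all durations and records starting at $q$. Then $0\le U\le C_0$. The function $e^U$ is a supremum of affine functions, so $U$ is continuous on the open disk. Define the defect of an arc by

$$\mathcal D[t_1,t_2]=U(q(t_1))-U(q(t_2))+\lambda(t_2-t_1)-J[t_1,t_2].$$

It is additive and nonnegative, and an arc of zero defect is optimal between its endpoints. By Eq. (4), the total defect of an optimal route is bounded uniformly in $T$.

*Compactness.* The defect bound and Eq. (S4) bound $\int r^2dt$ on every unit interval. States reachable in unit time with this bound form a compact subset of the open disk, by Secs. I A and I B. The route stays in that subset for $t\ge1$.

On $[t_1,t_1+1]$ with $t_1\ge1$, the multiplier $P_s=r-\tanh s$ is bounded in $L^2$. The first equation in (S5) gives $P_u(t)=a(t)P_u(t_1)+O(1)$, with $a\ge1$ bounded. The second then gives

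$$P_s(t)=P_s(t_1)-g(t)P_u(t_1)+O(1),$$

with $g$ bounded and $\dot g\ge\Omega$. The variance of $g$ on the interval is at least $\Omega^2/12$. The $L^2$ bound therefore controls $P_u(t_1)$, and then $P_s(t_1)$. Thus the phase-space point lies in a fixed compact set $\mathcal K$ for $1\le t\le T-1$.

*Limiting measures.* Let $\mathcal A$ be the compact invariant set of phase-space points whose full orbits stay in $\mathcal K$ and have zero defect. Take any weak limit of the time-averaged distributions of optimal routes as $T\to\infty$. It is an invariant probability measure. For fixed $L$, the time average of $\mathcal D[t-L,t+L]$ is $O(L/T)$, so this measure is supported on $\mathcal A$.

*Orbits in $\mathcal A$ cannot cross in the disk.* Suppose two of them share $q(0)$. Follow the first on $[-1,0]$ and the second on $[0,1]$. The resulting arc has zero defect, so it is optimal and its record is analytic. The two records therefore coincide, and Eq. (S5) shows that the multipliers coincide too. Projection of $\mathcal A$ to the disk is thus a homeomorphism onto its image, where $\dot q$ is a continuous function of $q$.

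*Recurrent orbits are closed.* Consider a recurrent orbit in $\mathcal A$ with nonconstant $q$. Draw a short segment transverse to $\dot q$ at a point where $\dot q\ne0$. The orbit always crosses this segment in the same direction. If it never met itself, the Jordan curve theorem would force successive crossings to move monotonically away from the starting point, contradicting recurrence. The orbit therefore meets itself, and by the preceding paragraph it is a cycle.

By Poincaré recurrence, every limiting measure is carried by stationary states and cycles of zero defect. These have rate $\lambda$, which completes the proof of Result 1.

## II. The test for global optimality

Write a competing record as $r=\bar r+\delta$, and its state as

$$\psi(t)=e^{\int_0^t\bar r\delta\,dt'}\,G(t)\,[\alpha\bar\psi(0)+\xi],\qquad \phi(0)\cdot\xi=0.$$

Then $\alpha(0)=1$, $\xi(0)=0$, and

$$\dot\alpha=\delta\,b\cdot\xi,\qquad \dot\xi=\delta(\alpha c+F\xi).$$

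The competitor reaches the same normalized final state exactly when $\xi(T)=0$ and $\alpha(T)>0$. In that case

$$J[r]-J[\bar r]=\ln\alpha(T)-\tfrac12\int_0^T\delta^2dt.$$

Set $N=\alpha^2+\xi^{\mathsf T}M\xi$, and let $R$ denote the left side of Eq. (5). Completing two squares gives

$$\delta^2N-\dot N=[\delta\alpha-(b+Mc)\cdot\xi]^2+|\delta M^{1/2}\xi-M^{-1/2}H\xi|^2-\xi^{\mathsf T}R\,\xi\ge0.$$

Hence $\alpha(T)^2=N(T)\le\exp\int\delta^2dt$, which is $J[r]\le J[\bar r]$.

Equality requires $\delta\alpha=(b+Mc)\cdot\xi$ almost everywhere. Then $\xi$ solves a homogeneous linear equation with integrable coefficients and zero initial value. Thus $\xi\equiv0$, $\alpha\equiv1$ and $\delta=0$, which proves uniqueness.

For the explicit criterion, take $M$ to be $y(t)>0$ times the identity. It suffices that $\dot y\le-(b_0+c_0y)^2-f_0^2y$. Since $4b_0c_0y\le(b_0+c_0y)^2$, we may solve

$$\dot y=-\Big(1+\frac{f_0^2}{4b_0c_0}\Big)(b_0+c_0y)^2.$$

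The solution falls from $+\infty$ to $0$ in time $(b_0c_0+f_0^2/4)^{-1}$. This proves Result 2.

## III. The three regimes

### A. Stationary states

At a stationary state, put $\mu=rz$. Equation (S2) gives $\mu(1-|q|^2)=\gamma x^2$, so $\mu\ge0$. Equation (1) gives

$$x=mz,\qquad r=\nu z,\qquad m=\frac{\Omega}{\mu+\gamma},\qquad \nu=\mu+m\Omega.$$

Each $\mu>0$ is realized by a pair of states with $z^2=\mu/\nu$, and $\mu=0$ by the centre. The rate is

$$f(\mu)=\mu-\frac{\mu^2}2-\frac{\mu\Omega^2}{2(\mu+\gamma)}.$$

The condition $f'=0$ is Eq. (6), and it gives $f=\mu^2(1-m^2)/2$. A positive maximum therefore corresponds to $m^2<\min(1,2/\gamma)$. On this range, $\Omega=m(1+\gamma-\gamma m^2/2)$ increases strictly from $0$ to $\Omega_s$. This proves Eq. (7). By the definition of $\lambda$, we have $\lambda\ge\lambda_s$.

To prove equality, we construct quadratic forms $N(\psi)\ge n^2$ for which

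$$W=(r^2+2\lambda_s)N-\dot N\ge0.$$

Put $V(q)=\frac12\ln N(1,z,x)$ and $\mathcal E=W/(2N)$. Every route then satisfies the identity

$$J=\lambda_sT+V(q_I)-V(q_F)-\int_0^T\mathcal E\,dt. \tag{S6}$$

Since $V$ is bounded, $\lambda=\lambda_s$ follows.

### B. The silent regime

Let $\Omega\ge\Omega_0$. Then $\gamma>2$ and $\Omega\ge\Omega_s$, so $\lambda_s=0$. Take

$$N=n^2+(k-1)Z^2-2\beta ZX+hX^2,\qquad h=k-1+\beta(k-\gamma)/\Omega.$$

Equation (S1) gives

$$W=(rn-kZ+\beta X)^2+r^2(N-n^2)+(2\beta\Omega-k^2)Z^2+(2\gamma h-2\beta\Omega-\beta^2)X^2. \tag{S7}$$

Choose $\beta=k^2/(2\Omega)$. The coefficient of $Z^2$ in the third term vanishes, and the last coefficient becomes

$$w-2\gamma-\frac{w^2}{4\Omega^2},\qquad w=k(2\gamma-k).$$

Choose $k\in(0,\gamma]$ so that $w=\min(4\gamma,\gamma^2)$. This coefficient is then nonnegative exactly when $\Omega\ge\Omega_0$.

It remains to show that $N\ge n^2$. For $r=0$, Eq. (S7) says that $N-n^2$ does not increase. The pair $(Z,X)$ is then a damped oscillator and tends to zero, so $N-n^2\ge0$ initially. Hence $W\ge0$ for every $r$, and $\lambda=0$.

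If $\Omega>\Omega_0$, a slight increase of $\beta$, with $h$ adjusted accordingly, makes both coefficients positive. In that case

$$r^2+|q|^2\le C\mathcal E. \tag{S8}$$

### C. The Zeno regime

Let $m,\mu,\nu$ be as in Eqs. (6) and (7), and define

$$Y=X-mZ,\qquad e_1=rZ-\mu n,\qquad e_2=rn-\nu Z.$$

Equation (S1) becomes

$$\dot n=\mu n+e_1,\qquad \dot Z=\mu Z+e_2-\Omega Y,\qquad \dot Y=(m\Omega-\gamma)Y-me_2.$$

For a parameter $\kappa$, take

$$N=n^2+Q(Z,Y),\qquad Q(a,b)=(1-m^2)a^2-2mab+(\kappa-1)b^2.$$

Then

$$\begin{aligned}\tfrac12\dot N&=\mu N+ne_1+Ze_2-\kappa mYe_2+[m\Omega+(\kappa-1)(m\Omega-\gamma-\mu)]Y^2,\\ r^2N&=(e_2+\nu Z)^2+Q(e_1+\mu n,\,rY).\end{aligned}$$

Now use $\mu(1-m^2)=2-\nu$, $2\lambda_s=\mu(2-\nu)$ and $ne_1-Ze_2=\nu Z^2-\mu n^2$. The remaining terms in $n^2$, $Z^2$ and $ZY$ cancel, leaving

$$\begin{aligned}W&=Q(e_1,rY)+[e_2+m(\kappa-\mu)Y]^2+\Delta Y^2,\\ \Delta&=(\mu^2+2\gamma)[(1-m^2)\kappa-1]-m^2\kappa^2.\end{aligned} \tag{S9}$$

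Maximizing over $\kappa$ shows that $\Delta$ can be made positive exactly when

$$(\mu^2+2\gamma)(1-m^2)^2>4m^2.$$

When $\Delta>0$, the determinant $(1-m^2)\kappa-1$ of $Q$ is positive too. Thus $Q$ is positive definite, $N\ge n^2$ and $W\ge0$.

The left side of the last inequality decreases with $m$, and the right side increases. At the end of the admissible range, their difference is $-4$ for $\gamma\le2$ and $2(\gamma-4)$ for $\gamma\ge2$. The inequality therefore holds precisely for $\Omega<\Omega_Z$, which proves Result 3(b).

At $n=1$, Eq. (S9) bounds $e_1^2+e_2^2+Y^2$ by $C\mathcal E$. Since $e_1-ze_2=\nu(z-z_*)(z+z_*)$, we obtain

$$|q\mp q_*|^2+(r\mp r_*)^2\le C\mathcal E, \tag{S10}$$

where the upper sign applies for $z\ge0$ and the lower sign otherwise.

### D. Approach to the stationary states

Assume $\Omega<\Omega_Z$ or $\Omega>\Omega_0$, and let $d(t)$ be the distance from $q(t)$ to $\{\pm q_*\}$. Equations (1), (S8) and (S10) give $d^2+|\dot q|^2\le C\mathcal E$. Hence $d^2$ and the magnitude of its derivative are both at most $C\mathcal E$. For any unit interval $I\subset[0,T]$ containing $t$,

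$$d(t)^2\le C\int_I\mathcal E\,dt'. \tag{S11}$$

By Eq. (S6), each part of an optimal route minimizes $\int\mathcal E\,dt$ between its own endpoints. By Eq. (4), the total integral is bounded uniformly for $T\ge3$. Shorter durations are covered by enlarging the constant in Eq. (9).

Suppose that $t_2-t_1\ge2$, and that $q(t_1)$ and $q(t_2)$ lie within a small fixed distance $\delta_0$ of the same stationary state. Take $\delta_0<|q_*|$ if $q_*\neq0$. Compare the route with one that steers to this state in unit time, waits, and steers out in unit time. The cubic interpolation of Sec. I A gives

$$\int_{t_1}^{t_2}\mathcal E\,dt\le C[d(t_1)^2+d(t_2)^2]. \tag{S12}$$

By Eqs. (S11) and (S12), there is a $\delta<\delta_0$ with the following property. If both endpoints lie within $\delta$ of the state, the whole arc stays within $\delta_0$ of it.

For each of $\pm q_*$, take the interval between the first and last visits to its closed $\delta$-neighbourhood. Discard the interval if it is shorter than 2. At most two intervals remain, and they are disjoint. Their complement has bounded length, because outside the discarded intervals $\mathcal E\ge\delta^2/C$ there.

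On a remaining interval $[t_1,t_2]$, put $E(t)=\int_{t_1+t}^{t_2-t}\mathcal E\,dt'$. Equation (S12) and $d^2\le C\mathcal E$ give $E\le-C\dot E$ while the integration range has length at least 2. Thus $E$ decays exponentially, and Eq. (S11) gives exponential decay of $d$ away from both ends.

Choose $t_0$ as the end of the first interval if there are two, and $t_0=T$ otherwise. Enlarging $C$ to cover the bounded complement proves Result 3(d).

### E. The oscillating regime

For $\zeta=a+i\omega$ with $a,\omega>0$, define

$$X=\operatorname{Re}e^{\zeta t},\qquad Z=\frac{\dot X+\gamma X}{\Omega},\qquad n^2=Z^2+X^2+2\gamma\int_{-\infty}^tX^2dt',$$

$$r=\frac{\operatorname{Re}[\Pi(\zeta)e^{\zeta t}]}{\Omega n},\qquad \Pi(\zeta)=\zeta^2+\gamma\zeta+\Omega^2.$$

These functions solve the differential equations (S1). The normalized state and the record are periodic. The resulting cycle has rate $a-\frac12\langle r^2\rangle$, where brackets denote a time average.

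As $a\to0$ at fixed $\omega$, we have $n^2e^{-2at}=\gamma/(2a)+O(1)$. Therefore

$$\lambda\ge a\Big[1-\frac{|\Pi(i\omega)|^2}{2\gamma\Omega^2}\Big]+O(a^2).$$

If $\Omega_s\le\Omega<\Omega_0$, then $\gamma<4$ and $\Omega^2\ge2\gamma>\gamma^2/2$. Choose $\omega^2=\Omega^2-\gamma^2/2$, so that $|\Pi(i\omega)|^2=\gamma^2\Omega^2-\gamma^4/4$. The bracket is positive exactly when $(\gamma-2)\Omega^2<\gamma^3/4$, which is $\Omega<\Omega_0$.

Hence $\lambda>0=\lambda_s$, and Result 1 gives Result 3(c). For $\Omega<\Omega_s$ we already know $\lambda\ge\lambda_s>0$. Together with Sec. III B, this proves Result 3(a).

## IV. Extended results

### A. Unit efficiency

Set $\gamma=0$. Since $n(T)$ is affine in the initial state, pure states suffice to compute $\Phi$. With $z=\cos\theta$ and $x=\sin\theta$, we have $\dot\theta=\Omega-r\sin\theta$. The Hamiltonian of Refs. [2,3] is, up to a constant,

$$\mathcal H(\theta,p)=\max_r\big[p\dot\theta+r\cos\theta-\tfrac12r^2\big]=\Omega p+\tfrac12(\cos\theta-p\sin\theta)^2.$$

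Put $E_0=(1-\Omega^2)/2$ and $v=\cot\theta$. For $E\ge E_0$, the inequality $\mathcal H\le E$ means $p_-\le p\le p_+$, where

$$p_\pm=v-\Omega(1+v^2)\pm\sqrt{1+v^2}\,\sqrt{(\Omega v-1)^2+2(E-E_0)}.$$

At $\sin\theta=0$, the branch $p_+$ extends continuously, while $p_-$ diverges like $-2\Omega/\sin^2\theta$. The integral $I(E)=\int_0^\pi p_+\,d\theta$ is continuous, strictly increasing and unbounded. We claim that

$$\lambda=\min\{E\ge E_0:\ I(E)\ge0\}. \tag{S13}$$

If $I(E)\ge0$, choose $c\ge0$ so that the continuous periodic function $p=\max(p_-,p_+-c)$ has zero mean. Its primitive $V(\theta)$ is bounded, and $rz-r^2/2+\dot V\le E$ for every record. Thus $\lambda\le E$.

Conversely, the pinned state $\cot\theta=1/\Omega$, $r=\sqrt{1+\Omega^2}$ has rate $E_0$. If $I(E_0)<0$, let $E>E_0$ be the zero of $I$, and use the record $r=\cos\theta-p_+\sin\theta$. Then

$$\dot\theta=\sqrt{(\Omega\cos\theta-\sin\theta)^2+2(E-E_0)\sin^2\theta}>0,\qquad rz-\tfrac12r^2=E-p_+\dot\theta.$$

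This rotating route has rate $E$, which proves Eq. (S13). Finally,

$$I(E_0)=\lim_{L\to\infty}\int_{-L}^L\Big[\frac{|\Omega v-1|}{\sqrt{1+v^2}}-\Omega\Big]dv=2\Big[\operatorname{arsinh}\frac1\Omega-\sqrt{1+\Omega^2}\Big].$$

This expression decreases with $\Omega$ and vanishes at the solution of Eq. (10). Result 4(a) follows.

### B. Strong drive

Fix $0<\gamma<2$ and put $\varrho_*=(2-\gamma)/4$. In Sec. III E, choose $\omega=\Omega$ and $a=\varrho_*$. Then

$$n^2e^{-2at}=1+\frac{\gamma}{2a}+O(\Omega^{-1}),\qquad \frac{\Pi(\zeta)}{\Omega}=i(2a+\gamma)+O(\Omega^{-1}).$$

It follows that $\langle r^2\rangle=a(2a+\gamma)+O(\Omega^{-1})$, and hence $\lambda\ge\varrho_*^2-O(\Omega^{-1})$.

For the upper bound, let $\theta$ be the polar angle of $q$ measured from the $z$ axis, and put $\varrho=|q|^2/(1+|q|^2)$. For $V_0=\frac12\ln(1+|q|^2)$, Eq. (1) gives

$$\begin{aligned}\max_r\big[rz-\tfrac12r^2+\dot V_0\big]&=\frac{2z^2}{(1+|q|^2)^2}-\frac{\gamma x^2}{1+|q|^2}\\&=\varrho_*^2-(\varrho-\varrho_*)^2+\varrho\big(1-\varrho+\tfrac\gamma2\big)\cos2\theta.\end{aligned}$$

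The function $V_1=-\frac12\varrho(1-\varrho+\gamma/2)\sin2\theta$ is smooth on the closed disk. The drive acts as $\Omega\,\partial_\theta$, so adding $V_1/\Omega$ to $V_0$ cancels the last term. All other changes are $O(\Omega^{-1})$, uniformly on the disk. Averaging over an optimal cycle gives

$$\lambda\le\varrho_*^2-\big\langle(\varrho-\varrho_*)^2\big\rangle+O(\Omega^{-1}).$$

Therefore $\lambda=\varrho_*^2+O(\Omega^{-1})$, and $\varrho\to\varrho_*$ in mean square. Substituting $\gamma=(1-\eta)/(2\eta)$ gives Eq. (11).
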